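\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15.5cm,textheight=22cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
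\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\OSeq}{\mathrm{OSeq}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator*{\colim}{colim}

\title{The orthogonal and homotopy functor calculi:\\ comparison without analyticity, and the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Barnes and Eldred proved that, for an analytic functor $F$ of based spaces, the Weiss tower of $V\mapsto F(S^V)$ is the Goodwillie tower of $F$ evaluated on spheres. We show that this holds for every $F$, and we determine exactly which functors $G$ of vector spaces can take the place of $V\mapsto S^V$.

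For a general $G$ the comparison becomes a chain rule. We prove that the Weiss derivatives of $G$ form a left module over the spectral Lie operad. For finitary $F$, the Weiss derivatives of $F\circ G$ are the composition product, over this operad, of the Goodwillie derivatives of $F$ with the Weiss derivatives of $G$. This proves a conjecture of Arone and Ching and extends it to functors that are not reduced. No connectivity hypotheses are imposed on either functor.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The calculus of Goodwillie \cite{Goo} assigns to a functor $F$ of based spaces a tower of $n$-excisive functors $P_nF$. The calculus of Weiss \cite{Wei} assigns to a functor $G$ from inner product spaces to based spaces a tower of $n$-polynomial functors $T_nG$. The layers are governed by derivatives, namely spectra $\partial_nF$ with a $\Sigma_n$-action and spectra $\partial_nG$ with an $O(n)$-action. The two theories meet in the composite $FG$, and one wants to know what the Goodwillie tower of $F$ says about the Weiss tower of $FG$.

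Barnes and Eldred \cite[Theorem 3.5]{BE} answered this for $G(V)=S^V$ and $F$ analytic: the towers agree, and the $n$th Weiss derivative is $O(n)_+\wedge_{\Sigma_n}\partial_nF$. They suggested that the towers need not agree for other $F$. For general $G$, Arone and Ching made three conjectures in the introduction to \cite{AC}. The first is that $\partial_*G$ is a left module over the operad $\LL$ of derivatives of the identity of based spaces. The second is that this module is Koszul dual to $\partial_*\Sigma^\infty G$. The third is the chain rule
\begin{equation}\label{eq:intro}
\partial_*(FG)\simeq \partial_*F\circ_{\LL}\partial_*G ,
\end{equation}
together with its variants for spectra. The chain rule within Goodwillie calculus is known from Klein--Rognes \cite{KR}, Arone--Ching \cite{AC} and, in great generality, Blans--Blom \cite{BB1}. Malin--Taggart \cite{MT} found a different module structure on the Weiss derivatives of spectrum-valued functors. To our knowledge the three conjectures have remained open.

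Section \ref{sec:background} collects the results we quote. Section \ref{sec:towers} compares towers. Corollary \ref{cor:spheres} removes the analyticity hypothesis from the theorem of Barnes and Eldred, and shows that the Goodwillie tower at any object can be recovered from a Weiss tower. Theorem \ref{thm:towers} gives a necessary and sufficient condition on $G$ for $T_n(FG)\simeq(P_nF)G$ to hold for all $F$ and $n$. The key step of that section, Proposition \ref{prop:equivalences}, can also be derived from the work of Anel--Biedermann--Finster--Joyal \cite{ABFJ1,ABFJ2}, who identify both towers as completion towers of topoi. We give a short direct proof. Like their work, it uses connectivity estimates for fibrewise joins.

The main new results come next. In Section \ref{sec:lie}, Theorem \ref{thm:lie} proves the first two conjectures, and shows that the resulting functor to $\LL$-modules preserves finite limits and contractible colimits. In Section \ref{sec:chain}, Theorem \ref{thm:chain} proves the chain rule for every $G$ and every finitary $F$, at an arbitrary base point. It therefore applies to functors such as $BO(V)$ and $B\mathrm{Top}(V)$, which are not reduced. The one remaining hypothesis, that $F$ preserves filtered colimits, cannot be dropped (Remark \ref{rem:finitary}). As an application, Section \ref{sec:AC} obtains \eqref{eq:intro} with the module structures of Arone and Ching, for spaces and for spectra.

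The idea of reaching $\partial_*G$ from $\partial_*\Sigma^\infty G$ by Koszul duality is due to Arone and Ching, and is implicit in \cite{Aro}. Resolving $F$ by representable functors is also a technique of \cite{AC}. The product rule that we need is the orthogonal counterpart of that of Blans--Blom \cite{BB2}; see \cite{Hen,MT} for related monoidal structures in orthogonal calculus. Our main external tool is the Koszul duality theorem of Francis--Gaitsgory \cite{FG}.

\section{Background}\label{sec:background}

Here we fix notation and state the known results that the proofs use.

\subsection{The functor categories}

All categories are $\infty$-categories. We write $\cS$, $\cS_*$ and $\Sp$ for spaces, based spaces and spectra, and $\otimes$ for the smash product of spectra. Let $\cW\subset\cS_*$ consist of the finite complexes, and let $\cJ$ be the category of finite dimensional real inner product spaces and linear isometric embeddings.

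A functor is \textbf{finitary} if it preserves filtered colimits. We identify functors on $\cW$ with finitary functors on $\cS_*$. A functor $F$ on a pointed category is \textbf{reduced} if $F(*)\simeq *$. The two categories compared in \cite{BE} model the reduced functors $\cW\to\cS_*$ and all functors $\cJ\to\cS_*$.

A colimit is \textbf{contractible} if its indexing category is weakly contractible. Pushouts and sifted colimits are examples. The forgetful functor $\cS_*\to\cS$ preserves limits and contractible colimits.

\subsection{The two towers}

For $F$ defined on a pointed category with finite colimits, and $G$ defined on $\cJ$, put
\[
t_nF(X)=\lim_{\emptyset\neq S\subset\{0,\dots,n\}}F(S*X),\qquad
\tau_nG(V)=\lim_{0\neq U\subset\R^{n+1}}G(U\oplus V).
\]
The second limit takes the topology of the indexing poset into account. The functor $F$ is \textbf{$n$-excisive} if $F\simeq t_nF$, and $G$ is \textbf{$n$-polynomial} if $G\simeq\tau_nG$. Set $P_n=\colim_kt_n^k$ and $T_n=\colim_k\tau_n^k$.

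For functors with values in $\cS$, $\cS_*$ or $\Sp$, these are the reflections onto the $n$-excisive and $n$-polynomial functors, and they form towers. They preserve finite limits and filtered colimits, fix constant functors, and commute with $\Omega^\infty$ and with forgetting base points. See \cite[Section 1]{Goo}, \cite[Section 6.1.1]{HA}, \cite[Sections 5 and 6]{Wei}, \cite{Wei2} and \cite{ABFJ2}. In particular they preserve all colimits of spectrum-valued functors.

The functor $T_0G$ is constant with value $\colim_kG(\R^k)$. We call $G$ \textbf{reduced} if $T_0G\simeq *$.

\begin{proposition}[{\cite[e.3 and e.7]{Wei2}}]\label{prop:estimate}
Let $p$ be a map of functors from $\cJ$ to spaces or spectra. Suppose that, for some $c$, the map $p(V)$ is $((n+1)\dim V-c)$-connected whenever $\dim V$ is large. Then $T_np$ is an equivalence.
\end{proposition}

Let $\cJ_n(U,V)$ be the Thom space of the bundle over $\cJ(U,V)$ whose fibre at $f$ is $\R^n\otimes f(U)^\perp$.

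\begin{proposition}[{\cite[Propositions 4.2 and 5.3]{Wei}}]\label{prop:thom}
For $E\colon\cJ\to\Sp$ and $n\geq1$, the fibre of $E(U)\to\tau_{n-1}E(U)$ is the spectrum of maps $\Sigma^\infty\cJ_n(U,-)\to E$.
\end{proposition}

\subsection{Sequences and homogeneous layers}\label{sec:sequences}

A \textbf{tensor category} is a presentable stable symmetric monoidal category whose product preserves colimits in each variable. A \textbf{tensor functor} is a symmetric monoidal functor that preserves colimits.

For a space $B$, let $\Seq_B=\Fun(\coprod_{n\geq0}(B^n)_{h\Sigma_n},\Sp)$ with Day convolution. It is the free tensor category on a family of objects $e_b$, $b\in B$. Thus a local system $X\colon B\to\cA$ in a tensor category extends uniquely to a tensor functor
\[
M\longmapsto M\circ X=\bigoplus_n\ \colim_{(b_1,\dots,b_n)\in(B^n)_{h\Sigma_n}}M_n(b_1,\dots,b_n)\otimes X(b_1)\otimes\dots\otimes X(b_n).
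\]
For $B=*$ this is the category $\Seq$ of symmetric sequences. It is monoidal under $\circ$, with unit $\one$, and acts on the left on every tensor category, compatibly with tensor functors.

The category of \textbf{orthogonal sequences} is $\OSeq=\Fun(\coprod_{n\geq0}BO(n),\Sp)$, with Day convolution for the direct sum of vector spaces. The left action of $\Seq$ on it is the one meant in \eqref{eq:intro}.

In either calculus we write $D_n$ for the fibre of the map from the $n$th approximation to the $(n-1)$st. A functor is \textbf{$n$-homogeneous} if it equals its $n$th approximation and its $(n-1)$st approximation is trivial. For spectrum-valued functors we put $T_{-1}=0$.

\begin{theorem}[{\cite[Theorem 7.3]{Wei}, \cite[Sections 10 and 11]{BO}}]\label{thm:weiss}
The formula $H_n(\Theta)(V)=(\Theta\otimes S^{\R^n\otimes V})_{hO(n)}$ is an equivalence from $\Fun(BO(n),\Sp)$ to the $n$-homogeneous functors $\cJ\to\Sp$. For $n\geq1$, $\Omega^\infty H_n$ is an equivalence to the $n$-homogeneous functors $\cJ\to\cS_*$.
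\end{theorem}

The \textbf{Weiss derivative} $\partial_nG$ is the object corresponding to $D_nG$.

Let $\cF=\Fun(\cJ,\Sp)$ with the objectwise smash product, and let $\mathrm{Gr}(\cF)$ be its category of $\mathbb N$-graded objects. Sending $W$ to $\Sigma^\infty S^{W\otimes(-)}$, placed in degree $\dim W$, is symmetric monoidal. Its extension by colimits is a tensor functor
\[
H=(H_n)_n\colon\OSeq\longrightarrow\mathrm{Gr}(\cF).
\]
By Theorem \ref{thm:weiss}, $H$ is fully faithful, and its image consists of the objects whose $n$th term is $n$-homogeneous for all $n$. In particular, the smash product of an $a$-homogeneous and a $b$-homogeneous functor is $(a+b)$-homogeneous.

\begin{theorem}[{\cite[Sections 2--5]{Goo}, \cite[Sections 6.1.2 and 6.1.4]{HA}}]\label{thm:goodwillie}
For $n\geq1$, sending $M$ to $X\mapsto\Omega^\infty(M\circ\Sigma^\infty X)$ is an equivalence from the objects of $\Seq_B$ concentrated in degree $n$ to the finitary $n$-homogeneous functors $\Fun(B,\cS_*)\to\cS_*$. For a reduced finitary $F$ there is a fibre sequence $P_nF\to P_{n-1}F\to R_nF$ with $R_nF$ finitary and $n$-homogeneous.
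\end{theorem}

The \textbf{Goodwillie derivative} $\partial_nF$ is the object corresponding to $D_nF$.

\subsection{Lie algebras and Koszul duality}

Let $\LL$ be the spectral Lie operad. Its bar construction is the commutative cooperad, $\LL_0=0$ and $\LL_1=\Sph$. It is the operad of derivatives of the identity of $\cS_*$, see \cite{Chi,BB2}.

Write $\Lie(\cA)$ for the left $\LL$-modules, or Lie algebras, in $\cA$. In $\OSeq$ and $\Seq_B$ we consider only modules that vanish in degree zero. Limits and sifted colimits of Lie algebras are computed in $\cA$. The trivial algebra functor $\triv\colon\cA\to\Lie(\cA)$ has the left adjoint
\[
\CE(L)=\one\circ_\LL L=|\LL^{\circ\bullet}\circ L| .
\]

A non-unital tensor category is \textbf{pronilpotent} if it is the limit of a tower $\dots\to\cA_1\to\cA_0=0$ of non-unital tensor functors that preserve limits, such that the kernel of $\cA_n\to\cA_{n-1}$ has zero product with every object of $\cA_n$.

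\begin{theorem}[Koszul duality]\label{thm:koszul}
Let $\cA$ be pronilpotent, and suppose that the norm map $(X^{\otimes k})_{h\Sigma_k}\to(X^{\otimes k})^{h\Sigma_k}$ is an equivalence for all $X\in\cA$ and $k\geq1$. Then $\CE$ lifts to an equivalence from $\Lie(\cA)$ to the category of non-unital commutative coalgebras in $\cA$.
\end{theorem}

Pronilpotence gives the equivalence with divided power coalgebras, by \cite[Proposition 4.1.2]{FG} or \cite[Theorem 14.13]{Heu}. The norm condition identifies these with ordinary coalgebras; see \cite{Knu} for the spectral setting. We will also need three standard facts.

\begin{lemma}\label{lem:lie}
In $\Lie(\OSeq)$ and $\Lie(\Seq_B)$ the following hold.
\begin{enumerate}
\item A map $f$ is an equivalence in degrees $\leq n$ if and only if $\CE(f)$ is.
\item If $\CE(L)$ is concentrated in degree one, then $L\simeq\LL\circ\CE(L)$ naturally.
\item The map of underlying objects $\colim_m\Omega^m\Sigma^mL\to\CE(L)$ is an equivalence, where $\Sigma$ is suspension of Lie algebras.
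\end{enumerate}
\end{lemma}

\begin{proof}
The cofibre of $L\to\CE(L)$ is the realisation of a simplicial object with terms $\bigoplus_{k\geq2}((\LL^{\circ q})_k\otimes L^{\otimes k})_{h\Sigma_k}$. In degree $n$ these involve only $L_1,\dots,L_{n-1}$. So if $f$ is an equivalence below degree $n$, then $f_n$ is an equivalence exactly when $\CE(f)_n$ is. This gives (1) by induction.

It also gives $L_1\simeq\CE(L)_1$. Applying (1) to the natural map $\LL\circ L_1\to L$ proves (2).

Both sides of (3) preserve sifted colimits, so we may take $L=\LL\circ X$. The fibre of the map is then $\bigoplus_{k\geq2}(\LL_k\otimes\colim_m\Omega^m(\Sigma^mX)^{\otimes k})_{h\Sigma_k}$. This vanishes because the diagonal $S^1\to S^k$ is null for $k\geq2$.
\end{proof}

\section{The towers agree for every functor}\label{sec:towers}

In this section we compare $T_n(FG)$ with $(P_nF)G$. Connectivity estimates are needed only for certain generating maps, and this is why no hypothesis on $F$ appears.

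\subsection{Composition preserves equivalences of towers}

\begin{lemma}\label{lem:approx}
Every reduced $G\colon\cJ\to\cS_*$ is a filtered colimit of functors $G_i$ such that $G_i(V)$ is $(\dim V-c_i)$-connected for some $c_i$ and all $V$ of large dimension.
\end{lemma}

\begin{proof}
Write $G$ as a filtered colimit of functors $A_i$, each built by finite colimits from the functors $\cJ(U,-)_+$. The map $\cJ(U,V)_+\to S^0$ is $(\dim V-\dim U)$-connected. Colimits preserve $k$-connected maps, and $T_0$ preserves colimits. Hence $A_i(V)\to T_0A_i$ is $(\dim V-c)$-connected for some $c$ depending on $i$. Put $G_i=\fib(A_i\to T_0A_i)$. Then $\colim_iG_i\simeq\fib(G\to T_0G)\simeq G$.
\end{proof}

\begin{proposition}\label{prop:equivalences}
Let $G\colon\cJ\to\cS_*$ be reduced, and let $u\colon F\to F'$ be a map of functors $\cW\to\cS$. If $P_nu$ is an equivalence, then so is $T_n(uG)$.
\end{proposition}

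\begin{proof}
By the Yoneda lemma, the $n$-excisive functors are the local objects for the maps
\[
g_K\colon\colim_{\emptyset\neq S\subset\{0,\dots,n\}}\Map_*(S*K,-)\longrightarrow\Map_*(K,-),\qquad K\in\cW .
\]
So the $P_n$-equivalences form the strongly saturated class generated by the $g_K$ \cite[Proposition 5.5.4.15]{HTT}. The functor $F\mapsto FG$ preserves colimits, and the $T_n$-equivalences are strongly saturated. It is therefore enough to treat $u=g_K$. The map $g_KG$ commutes with filtered colimits in $G$, so by Lemma \ref{lem:approx} we may assume that $G(V)$ is $(\dim V-c)$-connected for large $\dim V$.

The space $S*K$ is a union of $|S|$ cones on $K$. Hence the fibre of $g_K(X)$ over $f\colon K\to X$ is the join of $n+1$ copies of the space of null-homotopies of $f$. Suppose that $X$ is $r$-connected with $r\geq k=\dim K$. Then the space of null-homotopies is $(r-k-1)$-connected, and the join is $((n+1)(r-k+1)-2)$-connected. Taking $X=G(V)$, we see that Proposition \ref{prop:estimate} applies to $g_KG$.
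\end{proof}

\subsection{The comparison of towers}

\begin{theorem}\label{thm:towers}
For $G\colon\cJ\to\cS_*$ and $d\geq1$ the following are equivalent.
\begin{enumerate}
\item The functor $G$ is reduced and $\Sigma^\infty G$ is $d$-homogeneous.
\item For every $F\colon\cW\to\cS_*$ and every $n\geq0$, the map $FG\to(P_{\lfloor n/d\rfloor}F)G$ is the $n$-polynomial approximation of $FG$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and put $m=\lfloor n/d\rfloor$. Both towers preserve finite limits and fix constants, so (2) can be checked on the fibres of $F\to F(*)$. These fibres are reduced, and are based by the section $F(*)\to F$. We may therefore assume that $F$ is reduced.

Theorem \ref{thm:goodwillie} gives fibre sequences
\[
(P_kF)G\longrightarrow(P_{k-1}F)G\longrightarrow\Omega^\infty\big(\Theta_k\otimes(\Sigma^\infty G)^{\otimes k}\big)_{h\Sigma_k}
\]
for some $\Sigma_k$-spectra $\Theta_k$. The last term is $dk$-homogeneous by Section \ref{sec:sequences}. Induction on $k\leq m$ shows that $(P_mF)G$ is $n$-polynomial. For $k>m$ we have $dk>n$, so $T_n$ kills the last term and the first map is a $T_n$-equivalence. Finally, $FG\to(P_nF)G$ is a $T_n$-equivalence by Proposition \ref{prop:equivalences}. So $FG\to(P_mF)G$ is a $T_n$-equivalence to an $n$-polynomial functor, which is (2).

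Conversely, (2) for the identity functor and $n=0$ says that $G$ is reduced. Now take $F=\Omega^\infty\Sigma^j\Sigma^\infty$ for all $j$. The case $n=d$ shows that $\Sigma^\infty G$ is $d$-polynomial, and the case $n=d-1$ shows that $T_{d-1}\Sigma^\infty G=0$.
\end{proof}

\begin{corollary}\label{cor:spheres}
Let $\cC$ be a pointed category with finite colimits, and let $F\colon\cC\to\cS_*$ be any functor. For $X\in\cC$ put $F_X(V)=F(S^V\wedge X)$. There is an equivalence of towers, natural in $F$ and $X$,
\[
\{T_nF_X\}_{n\geq0}\simeq\{(P_nF)_X\}_{n\geq0}.
\]
In particular $P_nF(X)\simeq T_nF_X(0)$, and $F$ is $n$-excisive if and only if every $F_X$ is $n$-polynomial.
\end{corollary}

\begin{proof}
The functor $G(V)=S^V$ is reduced, and $\Sigma^\infty G=H_1(\Sigma^\infty O(1)_+)$. Apply Theorem \ref{thm:towers} with $d=1$ to the functor $A\mapsto F(A\wedge X)$ on $\cW$. Since $(S*A)\wedge X\simeq S*(A\wedge X)$, its Goodwillie tower is $A\mapsto P_nF(A\wedge X)$. Compatibility with the tower maps, and naturality, follow from the universal property of $T_n$.
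\end{proof}

The case $\cC=\cW$, $X=S^0$ is \cite[Theorem 3.5]{BE} with its hypothesis removed.

\section{The Lie algebra of Weiss derivatives}\label{sec:lie}

Theorem \ref{thm:towers} shows that for most $G$ a different kind of comparison is needed. In this section we construct the structure on $\partial_*G$ that this requires.

Let $\cR$ be the category of reduced functors $\cJ\to\cS$, and $\cR_*$ the category of reduced functors $\cJ\to\cS_*$. The category $\cR$ is closed under finite limits and contractible colimits of functors.

\begin{theorem}\label{thm:lie}
There is a functor $\Phi\colon\cR\to\Lie(\OSeq)$ with the following properties.
\begin{enumerate}
\item The coalgebra $\CE(\Phi G)$ is the positive degree part of $\partial_*\Sigma^\infty_+G$. For $G\in\cR_*$ this is $\partial_*\Sigma^\infty G$.
\item $\Phi$ preserves finite limits and contractible colimits.
\item For reduced $E\colon\cJ\to\Sp$ there is a natural equivalence $\Phi(\Omega^\infty E)\simeq\triv(\partial_*E)$.
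\item For $G\in\cR_*$ the underlying orthogonal sequence of $\Phi G$ is naturally $\partial_*G$.
\end{enumerate}
\end{theorem}

The proof takes up the rest of the section. We write $\Psi G$ for the orthogonal sequence underlying $\Phi G$.

\subsection{The stable derivative is symmetric monoidal}

Let $\cF^n\subset\cF$ be the kernel of $T_{n-1}$, so that $\cF^0=\cF$.

\begin{lemma}\label{lem:mult}
If $E\in\cF^a$ and $E'\in\cF^b$, then $E\otimes E'\in\cF^{a+b}$.
\end{lemma}

\begin{proof}
The localising subcategory $\cF^a$ is generated by the functors $\Sigma^\infty\cJ_a(U,-)$. For $a=0$ these are the representables, and for $a\geq1$ this is Proposition \ref{prop:thom}. So we may take $E$ and $E'$ to be such generators. The spectrum $\Sigma^\infty\cJ_a(U,V)$ is $a(\dim V-\dim U)$-connective. Hence $E(V)\otimes E'(V)$ is $((a+b)\dim V-c)$-connective for some $c$, and Proposition \ref{prop:estimate} applies.
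\end{proof}

For fixed $j$, write $\sh$ for precomposition with $V\mapsto V\oplus\R^j$.

\begin{proposition}\label{prop:product}
The functor $\partial_*\colon\cF\to\OSeq$ is a tensor functor. There is a degree-preserving symmetric monoidal autoequivalence $\sigma$ of $\OSeq$ such that $\partial_*\sh\simeq\sigma\partial_*$ as tensor functors.
\end{proposition}

\begin{proof}
Colimits are preserved because each $T_n$ preserves them.

Consider filtered objects $Z=(\dots\to Z^1\to Z^0)$ of $\cF$, with the Day convolution $(Z\otimes Y)^n=\colim_{a+b\geq n}Z^a\otimes Y^b$. By Lemma \ref{lem:mult}, those with $Z^n\in\cF^n$ for all $n$ form a symmetric monoidal full subcategory. On this subcategory the symmetric monoidal functor $Z\mapsto Z^0$ has the right adjoint
\[
(RE)^n=\fib(E\to T_{n-1}E).
\]
Indeed, the cofibre of the map from $RE$ to the constant filtered object $E$ is $(T_{n-1}E)_n$. The mapping spectrum from $Z$ to this cofibre is a limit of mapping spectra from $Z^m$ to $T_{n-1}E$ with $m\geq n$, and these vanish.

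It follows that $R$ is lax symmetric monoidal. The associated graded functor is symmetric monoidal, and takes $RE$ to $D_*E=(D_nE)_n$. So $D_*$ is lax symmetric monoidal. Since $H$ is a fully faithful tensor functor, so is $\partial_*=H^{-1}D_*$.

The unit map is an equivalence, as the unit of $\cF$ is constant. It remains to check that
\[
\bigoplus_{a+b=n}D_aE\otimes D_bE'\longrightarrow D_n(E\otimes E')
\]
is an equivalence. Both sides are exact in each variable. Both vanish if $E$ or $E'$ lies in $\cF^{n+1}$, by Lemma \ref{lem:mult}. So we may assume that $E$ and $E'$ are $n$-polynomial, and then, using their finite towers, that they are homogeneous, of degrees $a$ and $b$ say. Now $RE$ equals $E$ up to level $a$ and vanishes above it, and similarly for $E'$. Also $E\otimes E'$ is $(a+b)$-homogeneous. Thus both $RE\otimes RE'$ and $R(E\otimes E')$ equal $E\otimes E'$ up to level $a+b$ and vanish above it. The map between them is the identity at level zero, so it is an equivalence.

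The functor $\sh$ is a tensor functor on $\cF$ and commutes with every $\tau_n$. It therefore commutes with $R$ and $D_*$ as a monoidal functor, and restricts to a tensor functor on the image of $H$. Let $\sigma$ be the corresponding tensor functor on $\OSeq$. In degree $n$ it is $\Theta\mapsto\Theta\otimes S^{\R^n\otimes\R^j}$, which is an equivalence.
\end{proof}

\subsection{Construction of the Lie algebra}

\begin{lemma}\label{lem:tate}
The category $\OSeq_{>0}$ of sequences that vanish in degree zero satisfies the hypotheses of Theorem \ref{thm:koszul}.
\end{lemma}

\begin{proof}
The truncations to degrees $1,\dots,n$ show that it is pronilpotent.

For an inner product space $W$, let $\mathrm{Dec}_k(W)$ be the space of ordered decompositions of $W$ into $k$ non-zero orthogonal subspaces. For $X\in\OSeq_{>0}$ we have, $\Sigma_k$-equivariantly,
\[
X^{\otimes k}(W)\simeq\colim_{(W_1,\dots,W_k)\in\mathrm{Dec}_k(W)}X(W_1)\otimes\dots\otimes X(W_k).
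\]
The space $\mathrm{Dec}_k(W)$ is a closed manifold with a free $\Sigma_k$-action, hence a finite free $\Sigma_k$-complex. Its cells give a finite filtration of $X^{\otimes k}(W)$ whose quotients are induced from the trivial group. The norm map is an equivalence on induced spectra, and so on $X^{\otimes k}(W)$. This suffices, because limits and colimits in $\OSeq$ are computed at each $W$.
\end{proof}

Let $\cK$ be the category of counital commutative coalgebras $C$ in $\OSeq$ whose counit is an equivalence in degree zero. The inclusion of degree zero $\Sp\to\OSeq$ and its right adjoint $C\mapsto C_0$ are symmetric monoidal, so this adjunction lifts to coalgebras. Hence the unit of $\OSeq$ is initial in $\cK$, as well as terminal. Every object of $\cK$ is thus uniquely coaugmented. By the dual of \cite[Proposition 5.4.4.10]{HA}, taking positive degree parts identifies $\cK$ with the non-unital coalgebras in $\OSeq_{>0}$. Theorem \ref{thm:koszul} and Lemma \ref{lem:tate} now give
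\[
\Lie(\OSeq)\simeq\cK .
\]

\begin{definition}
A functor $G\in\cR$ is a commutative coalgebra under its diagonal. By Proposition \ref{prop:product}, $\partial_*\Sigma^\infty_+G$ is a commutative coalgebra, and it lies in $\cK$ because $G$ is reduced. We define $\Phi G$ to be the corresponding Lie algebra.
\end{definition}

Part (1) of Theorem \ref{thm:lie} holds by definition. Finite products of commutative coalgebras are tensor products, and colimits of coalgebras are computed on underlying objects. The category $\cK$ is closed under finite products and contractible colimits. Proposition \ref{prop:product} therefore shows that \emph{$\Phi$ preserves finite products and contractible colimits}. By Proposition \ref{prop:estimate}, $\Phi$ also inverts any map that is an equivalence on all $V$ of large dimension.

\subsection{Finite limits are preserved}

\begin{proof}[Proof of Theorem \ref{thm:lie}(2)]
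It remains to treat pullbacks. Let $\cX$ be a cartesian square in $\cR$ with terminal vertex $Y$. Since $Y$ is reduced, $Y(\R^j)$ is non-empty for some $j$. By Proposition \ref{prop:product}, $\Phi(\sh\cX)$ is the image of $\Phi(\cX)$ under an autoequivalence. So we may replace $\cX$ by $\sh\cX$ and assume that $Y(0)$ is non-empty. As $0$ is initial in $\cJ$, we may then choose a map $*\to Y$.

We must show that $\Psi(\cX)$ is cartesian. The functor $\Psi$ preserves finite products and sifted colimits. Its target is stable, so cartesian squares there are closed under colimits.

Let $N_\bullet$ be the \v Cech nerve of $*\to Y$. Its realisation is the subfunctor $Y^\circ\subset Y$ of base point components. Put $\cX_k=\cX\times_YN_k$, a square in $\cR$. The square $\cX_0$ is cartesian with terminal vertex $*$, so it is a product diagram and $\Psi(\cX_0)$ is cartesian. The map $N_k\to Y$ factors through $*$, so $\cX_k\simeq\cX_0\times N_k$. Thus $\Psi(\cX_k)$ is the sum of $\Psi(\cX_0)$ and a constant square, and is cartesian. Colimits of spaces commute with base change, so $|\cX_\bullet|\simeq\cX\times_YY^\circ$. It follows that $\Psi(\cX\times_YY^\circ)$ is cartesian.

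To pass from $Y^\circ$ to $Y$, let $Y^d(V)\subset Y(V)$ be the union of the components that are sent into $Y^\circ(W)$ by every map $V\to W$ with $\dim W\geq d$. These form an increasing sequence of subfunctors containing $Y^\circ$, and $Y^d(V)=Y^\circ(V)$ when $\dim V\geq d$.

Their union is $Y$. Indeed, as $T_0Y$ is connected, a point of $Y(V)$ is sent into $Y^\circ(V\oplus\R^i)$ for some $i$. Every map $V\to W$ with $\dim W\geq\dim V+i$ factors through $V\oplus\R^i$.

The map $\cX\times_YY^\circ\to\cX\times_YY^d$ is an equivalence in dimensions at least $d$, so $\Psi$ inverts it. Taking the colimit over $d$ gives $\Psi(\cX\times_YY^\circ)\simeq\Psi(\cX)$, which completes the proof.
\end{proof}

\subsection{The underlying sequence is the Weiss derivative}

\begin{proof}[Proof of Theorem \ref{thm:lie}(3)]
By (1), the counit $\Sigma^\infty\Omega^\infty E\to E$ gives a map $\CE(\Phi\Omega^\infty E)\to\partial_*E$. Let
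\[
\theta\colon\Phi(\Omega^\infty E)\longrightarrow\triv(\partial_*E)
\]
be its adjoint. On underlying sequences, both sides are functors between stable categories that preserve finite limits and filtered colimits, using (2). Since $E\simeq\colim_m\Sigma^{-m}\Sigma^\infty\Omega^\infty\Sigma^mE$, it is enough to treat $E=\Sigma^\infty G$ with $G\in\cR_*$.

Put $Q=\Omega^\infty\Sigma^\infty$ and consider the maps of functors on $\cR_*$
\[
\Psi\longrightarrow\Psi Q\overset{\theta}{\longrightarrow}\partial_*\Sigma^\infty .
\]
By the triangle identity, the composite is the natural map $L\to\CE(L)$ for $L=\Phi G$. Apply the operation $(\lin h)(G)=\colim_m\Omega^mh(\Sigma^mG)$ to these three functors.

The first map becomes an equivalence, since $\Psi$ commutes with loops and filtered colimits and $\lin(\mathrm{id})\simeq\lin(Q)\simeq Q$. The composite becomes an equivalence by Lemma \ref{lem:lie}(3), since $\Phi$ commutes with suspension. The last two functors are unchanged by $\lin$. Hence $\theta$ is an equivalence.
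\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}(4)]
For $k\geq1$ we have $D_kG\simeq\Omega^\infty H_k(\partial_kG)$. By (3), $\Psi(D_kG)$ is $\partial_kG$ concentrated in degree $k$. Apply (2) to the fibre sequences $D_kG\to T_kG\to T_{k-1}G$, starting from $T_0G\simeq*$. By induction $\Psi(T_{n-1}G)$ vanishes in degrees $\geq n$, and
\[
\partial_nG\simeq\Psi(D_nG)_n\simeq\Psi(T_nG)_n .
\]
The functor $\Sigma^\infty$ preserves $T_n$-equivalences, because its right adjoint preserves $n$-polynomial functors. So $\CE(\Phi G)\to\CE(\Phi T_nG)$ is an equivalence in degrees $\leq n$. Lemma \ref{lem:lie}(1) gives $\Psi(G)_n\simeq\Psi(T_nG)_n$. All of these equivalences are natural in $G$.
\end{proof}

\section{The chain rule at any base point}\label{sec:chain}

In this section we show that $\Phi$ turns composition with $F$ into a relative composition product. We fix a finitary functor $F\colon\cS_*\to\cS_*$, a based space $(B,b_0)$ and a point $y\in F(B)$.

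\subsection{Applying a functor of spaces to a Lie algebra}

Let $\cI$ be the category of tuples $(K,x,f,\gamma)$, where $K\in\cW$, $x\in F(K)$, $f\colon K\to B$ is a based map, and $\gamma$ is a path from $F(f)(x)$ to $y$. A morphism from a tuple on $K$ to a tuple on $K'$ is a map $K'\to K$ compatible with the data.

\begin{definition}\label{def:FB}
Let $X\colon B\to\cC$ be a local system, equipped with a map from the terminal object to $X(b_0)$. Put
\[
F_B(X)=\colim_{(K,x,f,\gamma)\in\cI}\ \fib\Big(\lim_{k\in K}X(f(k))\longrightarrow X(b_0)\Big).
\]
If $\cC$ is pointed, the map to $X(b_0)$ is no extra data.
\end{definition}

\begin{lemma}\label{lem:FB}
If $E\to B$ is a map of based spaces with fibres $E_b$, then $F_B(E_\bullet)$ is naturally the fibre of $F(E)\to F(B)$ over $y$. The category $\cI$ is weakly contractible. Consequently $F_B$ is defined in any category with finite limits and contractible colimits, and commutes with any functor that preserves these.
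\end{lemma}

\begin{proof}
As $F$ is finitary, $F(E)\simeq\colim_{(K,x)}\Map_*(K,E)$. Colimits of spaces commute with base change. So the fibre over $y$ is the colimit over $(K,x)$ of the spaces $\Map_*(K,E)\times_{F(B)}\{y\}$. Each of these is the colimit, over the space of pairs $(f,\gamma)$, of the space of based lifts of $f$ to $E$. That space of lifts is the term in Definition \ref{def:FB}. Combining the two colimits proves the first claim.

For $E=B$ every term is a point and so is the colimit, which proves the second claim. The last follows because each $K$ is finite.
\end{proof}

On $\Fun(B,\cS_*)$, which is the category of retractive spaces over $B$, the functor $F_B$ is reduced and finitary. By Lemma \ref{lem:FB}, its derivatives are the Goodwillie derivatives of $F$ at $(B,y)$, as in \cite[Section 5]{Goo}. We denote them by $\partial_*F(B,y)\in\Seq_B$.

The category $\Seq_B$ is the tensor of $\Seq$ with the space $B$ in the category of tensor categories. It therefore has a right action of $\Seq$, given by $M\circ P=M\circ(b\mapsto P\circ e_b)$, which commutes with the left action. For a local system $X$ on $B$ we have $(M\circ P)\circ X\simeq M\circ(P\circ X)$, with $P$ acting on $X$ pointwise. So we can speak of $\LL$-bimodules $M$ in $\Seq_B$. For a local system $L\colon B\to\Lie(\OSeq)$ we can form the Lie algebra
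\[
M\circ_\LL L=|M\circ\LL^{\circ\bullet}\circ L| .
\]
The objects $\LL^b=\LL\circ e_b\simeq e_b\circ\LL$ form a local system of bimodules, and $\LL^b\circ_\LL L\simeq L(b)$.

\begin{lemma}\label{lem:universal}
Let $M$ be the bimodule $F_B(b\mapsto\LL^b)$. For every $L\colon B\to\Lie(\OSeq)$ there is a natural equivalence of Lie algebras $F_B(L)\simeq M\circ_\LL L$.
\end{lemma}

\begin{proof}
On right modules, $-\circ_\LL L$ is a colimit-preserving functor of stable categories. Limits and sifted colimits of left modules are computed on underlying objects. So $-\circ_\LL L$ preserves finite limits and sifted colimits as a functor from bimodules to Lie algebras.

For a right module $N$ we have $(\LL\circ N)\circ_\LL L\simeq\LL\circ(N\circ_\LL L)$, since $\LL\circ-$ preserves realisations. Hence the functor preserves finite coproducts of bimodules of the form $\LL\circ N$. Every bimodule is a realisation of these, so it preserves all colimits. By Lemma \ref{lem:FB} it commutes with $F_B$, and it takes $b\mapsto\LL^b$ to $L$.
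\end{proof}

\subsection{The chain rule}

Let $G\colon\cJ\to\cS_*$ be any functor, and take $B=T_0G$. The fibres $G_b$ of $G\to B$ form a local system in $\cR$, and $G_{b_0}$ is based. Write $\partial_*G(b)$ for the Lie algebra $\Phi(G_b)$. Since $D_nG\simeq D_nG_{b_0}$ for $n\geq1$, Theorem \ref{thm:lie}(4) says that $\partial_*G(b_0)$ consists of the usual Weiss derivatives of $G$. As $T_0(FG)\simeq F(B)$, we likewise have $\partial_*(FG)(y)=\Phi((FG)_y)$.

\begin{theorem}\label{thm:chain}
For every finitary $F\colon\cS_*\to\cS_*$, every based space $B$ and every $y\in F(B)$, the sequence $\partial_*F(B,y)$ is naturally an $\LL$-bimodule. For every $G\colon\cJ\to\cS_*$ with $T_0G=B$ there is a natural equivalence of left $\LL$-modules in orthogonal sequences
\[
\partial_*(FG)(y)\ \simeq\ \partial_*F(B,y)\circ_\LL\partial_*G .
\]
\end{theorem}

\begin{proof}
Let $M$ be as in Lemma \ref{lem:universal}. For any local system $Z\colon B\to\cR$ with $Z(b_0)$ based, Theorem \ref{thm:lie}(2) and Lemmas \ref{lem:FB} and \ref{lem:universal} give
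\begin{equation}\label{eq:key}
\Phi(F_B(Z))\simeq F_B(\Phi Z)\simeq M\circ_\LL\Phi Z .
\end{equation}
For $Z=G_\bullet$ we have $F_B(Z)\simeq(FG)_y$ by Lemma \ref{lem:FB}. So it only remains to show that the sequence underlying $M$ is $\partial_*F(B,y)$. We do this by testing on spheres.

Let $X\in\Fun(B,\cS_*)$ and put $Z(b)(V)=S^V\wedge X(b)$. Let $\epsilon=\partial_*\Sigma^\infty S^{(-)}$, which is $\Sigma^\infty O(1)_+$ in degree one. Then $\CE(\Phi Z(b))\simeq\Sigma^\infty X(b)\otimes\epsilon$ is concentrated in degree one. Lemma \ref{lem:lie}(2) gives $\Phi Z\simeq\LL\circ(\Sigma^\infty X\otimes\epsilon)$, naturally in $X$. By \eqref{eq:key} and Theorem \ref{thm:lie}(4), the Weiss derivatives of $V\mapsto F_B(S^V\wedge X)$ are
\[
M\circ(\Sigma^\infty X\otimes\epsilon).
\]
The functor $A\mapsto(H_n(A_n)(0))_n$ is a tensor functor from $\OSeq$ to graded spectra, and it takes $\epsilon$ to $\Sph$ in degree one. Hence the $n$th Weiss layer of $V\mapsto F_B(S^V\wedge X)$, evaluated at $V=0$, is $\Omega^\infty(M_n\circ\Sigma^\infty X)$.

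By Corollary \ref{cor:spheres}, this space is also $D_nF_B(X)$. The equivalence is natural in $X$, so Theorem \ref{thm:goodwillie} identifies $M_n$ with $\partial_nF(B,y)$.
\end{proof}

\begin{example}
For $G(V)=S^V$ the Lie algebra $\partial_*G$ is free on $\epsilon$, and $\epsilon^{\otimes n}\simeq\Sigma^\infty O(n)_+$. The right hand side of the chain rule is $\partial_*F\circ\epsilon$. In degree $n$ this is $O(n)_+\wedge_{\Sigma_n}\partial_nF$, the formula of Barnes and Eldred.
\end{example}

\begin{remark}\label{rem:finitary}
The functor $F$ must be finitary, just as in \cite{AC}. Take $F(X)=\Omega^\infty((\Sigma^\infty X)^\wedge_p)$ and $G(V)=S^V\wedge S^3_{\mathbb Q}$. Then $FG$ is trivial. But in degree one the right hand side of the chain rule is $\Sph^\wedge_p\otimes\Sigma^3H\mathbb Q\otimes\epsilon$, which is not zero.
\end{remark}

\section{Application: The conjecture of Arone and Ching}\label{sec:AC}

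In this section we check that, for reduced functors, the bimodule of Theorem \ref{thm:chain} is the familiar one. We also treat functors to and from spectra. Let $\cC$ and $\cD$ each be $\cS_*$ or $\Sp$, and put $\LL_{\cS_*}=\LL$ and $\LL_{\Sp}=\one$.

We recall \cite[Theorems 0.1 and 0.2]{AC}, for which \cite{BB1,BB2} supply the $\infty$-categorical form. The derivatives of a reduced finitary $F\colon\cC\to\cD$ are naturally an $(\LL_\cD,\LL_\cC)$-bimodule, and the identity of $\cC$ gives $\LL_\cC$. For composable reduced finitary functors there is a natural equivalence of bimodules
\begin{equation}\label{eq:AC}
\partial_*(F'F)\simeq\partial_*F'\circ_{\LL_\cD}\partial_*F .
\end{equation}

\begin{theorem}\label{thm:AC}
Let $G\colon\cJ\to\cC$ be reduced, and let $F\colon\cC\to\cD$ be reduced and finitary. Give $\partial_*F$ the bimodule structure just recalled. There is a natural equivalence of left $\LL_\cD$-modules in orthogonal sequences
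\[
\partial_*(FG)\simeq\partial_*F\circ_{\LL_\cC}\partial_*G .
\]
\end{theorem}

\begin{proof}
If $\cD=\Sp$, replace $F$ by $\Omega^\infty F$. This does not change the sequence $\partial_*(FG)$, and by \eqref{eq:AC} it does not change the right module $\partial_*F$. So we may assume $\cD=\cS_*$.

The functor $F\mapsto\partial_*F$ to bimodules preserves finite limits and colimits. This is known (compare \cite{BB1}), and here is the argument. Finite limits are preserved because each $P_n$ preserves them. For colimits, \eqref{eq:AC} gives $\CE(\partial_*F)\simeq\partial_*(\Sigma^\infty F)$, which preserves colimits in $F$. The functor $\CE$ preserves colimits and is conservative by Lemma \ref{lem:lie}(1), so the claim follows.

Write $F\simeq\colim_{(K,x)}\Map_\cC(K,-)$, where $K$ runs over the finite objects of $\cC$ and $x\in F(K)$. Evaluating at $*$ shows that this colimit is contractible. Hence
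\[
\partial_*F\simeq\colim_{(K,x)}\partial_*\Map_\cC(K,-).
\]

Suppose that $\cC=\cS_*$. Then $\Map_*(K,-)$ is the fibre of $\lim_K\mathrm{id}\to\mathrm{id}$, so its derivative is the fibre of $\lim_K\LL\to\LL$. Thus $\partial_*F$ is the bimodule $M$ of Lemma \ref{lem:universal} for $B=*$, and the result is Theorem \ref{thm:chain}.

Suppose that $\cC=\Sp$. Then $\Map(K,-)=\Omega^\infty(K^\vee\otimes-)$, where $K^\vee$ is the dual of $K$. Its derivatives are concentrated in degree one, so they form the trivial module $\triv(K^\vee\otimes\one)$. By parts (2) and (3) of Theorem \ref{thm:lie},
\[
\Phi(FG)\simeq\colim_{(K,x)}\triv(K^\vee\otimes\partial_*G)
\simeq\Big(\colim_{(K,x)}\triv(K^\vee\otimes\one)\Big)\circ\partial_*G
\simeq\partial_*F\circ\partial_*G .
\]
The middle step uses that the tensor functor $-\circ\partial_*G$ induces a functor on Lie algebras which preserves colimits and trivial algebras.
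\end{proof}

Together with parts (1) and (4) of Theorem \ref{thm:lie}, this proves the three conjectures of Arone and Ching recalled in the introduction.

\end{document}
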